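\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title[Upper tail large deviations for arbitrary distributions in FPP]
{Upper tail large deviations for arbitrary distributions in first-passage percolation}
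\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that $\T(0,nx)>n(\mu(x)+\xi)$ in first-passage percolation on $\Z^d$, $d\ge2$, for an arbitrary weight distribution on $[0,\infty)$. It decays exponentially in $n^d$ if and only if $\int_1^\infty s^{-d-1}\log\E\exp(s^{d-1}\tau_e)\,ds<\infty$. In that case the rate function exists, is convex, and is given by a variational formula. This includes the Weibull tails of exponent $r>d$, which were left open by Cosco and Nakajima. For every other distribution, the logarithm of the probability is asymptotically a deterministic capacity built from the tail of one weight, up to an arbitrarily small change of $\xi$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and Main results}
First-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW65}, is the study of the random metric obtained by giving independent lengths to the edges of a lattice; see \cite{ADH} for a survey. The most likely way for a distance to be atypically large depends on the law of the lengths. Heavy tails favour a few very long edges near the endpoints, while light tails force a change of the whole environment. We locate the border between the two behaviours and find the logarithmic asymptotics on each side of it.

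Let $d\ge2$. The edges $e$ of $\Z^d$ carry i.i.d.\ weights $\tau_e$ with values in $[0,\infty)$. We assume nothing else about their law; in particular there is no condition on moments or on $\P(\tau_e=0)$. For $x,y\in\R^d$ the \emph{first passage time} is
\[
\T(x,y)=\inf_{\gamma:\lfloor x\rfloor\to\lfloor y\rfloor}\ \sum_{e\in\gamma}\tau_e ,
\]
where $\gamma$ runs over nearest-neighbour paths and integer parts are taken coordinatewise. There is a seminorm $\mu$, the \emph{time constant}, such that $\T(0,nx)/n\to\mu(x)$ in probability \cite{Kes86,CT16}. Throughout, we fix $x\in\R^d\setminus\{0\}$ and $\xi>0$, and we consider
\[
\cU_n=\{\T(0,nx)>n(\mu(x)+\xi)\}.
\]
Put $H(t)=-\log\P(\tau_e\ge t)$ and $\Lambda(s)=\log\E e^{s\tau_e}\in[0,\infty]$ for $t,s\ge0$. The border is the condition
\begin{equation}\label{test}
\int_1^\infty\frac{\Lambda(s^{d-1})}{s^{d+1}}\,ds<\infty .
\end{equation}
It holds for bounded weights. If $H(t)\sim\alpha t^r$, it holds exactly when $r>d$.

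Suppose first that \eqref{test} fails. Write $\D_m=[-m,m]^d\cap\Z^d$, and $|\nabla_ef|=|f(y)-f(y')|$ for an edge $e=\langle y,y'\rangle$. Define
\begin{align*}
\capa(a)&=\inf\Big\{m^d+\sum_eH(|\nabla_ef|):\ m\ge1,\ f:\Z^d\to\R,\ f(0)\ge a,\ f=0\text{ off }\D_m\Big\},\\
\Phi(a)&=\inf_{0\le s\le a}\{\capa(s)+\capa(a-s)\},
\end{align*}
where $m$ is an integer. Thus $\capa(a)$ is the cost of a delay $a$ at one endpoint, and $\Phi(a)$ is the cost when the delay is shared between the two. The term $m^d$ keeps the delay local.

\begin{thm}\label{thm:local}
Suppose that \eqref{test} fails. Then $\Phi(a)\to\infty$ and $\Phi(a)=o(a^d)$ as $a\to\infty$. For any $\e\in(0,\xi)$ and all sufficiently large $n$,
\[
(1-\e)\,\Phi((\xi-\e)n)\le-\log\P(\cU_n)\le\Phi((\xi+\e)n).
\]
\end{thm}

Section~\ref{sec:rv} evaluates $\Phi$ for all regularly varying $H$ and discusses the shift by $\e$.

Next suppose that \eqref{test} holds. Let $\beta\in[0,\infty]$ be the essential supremum of $\tau_e$, and let $\cO=(-\beta,\beta)^d$. Let $\T_{Q_m}$ be the passage time using only paths in $Q_m=\{0,\dots,m\}^d$. For $p\in\cO$ set
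\begin{gather*}
\cA_m(p)=\{\T_{Q_m}(y,y')\ge p\cdot(y'-y)\text{ for all }y,y'\in\partial Q_m\},\\
\sigma(p)=-\lim_{m\to\infty}m^{-d}\log\P(\cA_m(p)).
\end{gather*}
We show in Lemma~\ref{lem:sigma} that this limit exists and is a finite convex function of $p$. Define
\[
I_x(\zeta)=\inf\Big\{\int_{\R^d}\sigma(\nabla u):\ u\in C_c^\infty(\R^d),\ \nabla u\in\cO\text{ everywhere},\ u(x)-u(0)\ge\zeta\Big\}.
\]

\begin{thm}\label{thm:bulk}
Suppose that \eqref{test} holds and that $\mu(x)+\xi<\beta|x|_1$. Then
\[
\lim_{n\to\infty}\frac1{n^d}\log\P(\cU_n)=-I_x(\mu(x)+\xi)\in(-\infty,0).
\]
The function $I_x$ is convex and continuous on $(0,\beta|x|_1)$.
\end{thm}

The restriction on $\xi$ is void for unbounded weights. If $\mu(x)+\xi>\beta|x|_1$, then $\P(\cU_n)=0$ for large $n$. Hence, apart from the single value $\mu(x)+\xi=\beta|x|_1$, \emph{the limit of $n^{-d}\log\P(\cU_n)$ exists for every distribution, and it is nonzero if and only if \eqref{test} holds.}

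\subsection{Related work}
For bounded weights, Kesten \cite{Kes86} identified the speed $n^d$. The rate function was constructed by Chow and Zhang \cite{CZ03} for face-to-face times, and by Basu, Ganguly and Sly \cite{BGS} for point-to-point times with bounded weights having a regular density. Verges \cite{V24} removed the regularity assumption. He obtained the point-to-point rate function for all bounded laws with a subcritical atom at $0$, as the minimum of an integral functional of metrics; see \cite{V26} for bounded laws with a supercritical atom.

For unbounded weights, Cranston, Gauthier and Mountford \cite{CGM09} treated $H(t)=t^df(t)$ with $f$ increasing. They showed that the speed is $n^d$ if and only if $\sum_kf(2^k)^{-1/(d-1)}<\infty$. Condition \eqref{test} extends their criterion to all laws. Nakajima \cite{N19} proved that $-\log\P(\cU_n)\sim2d\alpha\xi^rn^r$ when $\P(\tau_e>t)\asymp e^{-\alpha t^r}$ with $r\le1$. Cosco and Nakajima \cite{CN23} extended this to $r\le d$ by means of the discrete $r$-capacity, allowing slowly varying corrections when $r<d$. The critical capacity was evaluated in \cite{CNS}. The existence of the limit for $r>d$ is stated as an expectation in \cite{CN23}, and Theorem~\ref{thm:bulk} confirms it. Polynomial decay under moment conditions was studied by Ahlberg \cite{A15}.

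Several ideas below come from earlier work. The split into two endpoint regions and a bulk is that of \cite{N19,CN23}, and the use of potentials in place of paths appears in \cite{CN23}. Averaging over many paths is used in \cite{CGM09,CN23}. In Theorem~\ref{thm:bulk}, the passage from a limiting profile to small cubes on which it is nearly linear parallels \cite{BGS,V24}; we carry it out for one scalar function, as for random surfaces \cite{CKP}, by the blow-up method \cite{FM92}. Condition \eqref{test} is also the condition for continuity of functions in the Orlicz--Sobolev space whose Young function is conjugate to $\Lambda$ \cite{Cia96}. The main new estimates are Lemmas~\ref{lem:key} and~\ref{lem:seal}, which require no regularity of the tail.

\subsection{Remark on regularly varying tails}\label{sec:rv}
Recall that $H$ is regularly varying with index $r$ if it is finite and $H(\theta t)/H(t)\to\theta^r$ as $t\to\infty$, for every $\theta>0$. With the convention $0^0=0$, let
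\[
\lambda_{d,r}=\inf\Big\{\sum_e|\nabla_ef|^r:\ f(0)=1,\ f\text{ finitely supported}\Big\}.
\]
Let $q=d/(d-1)$ and $\kappa_d=d\operatorname{vol}\{y\in\R^d:|y|_q\le1\}$. Fix $t_0>0$ with $H(t_0)>0$ and put
\[
G(a)=\int_{t_0}^a\Big(\frac t{H(t)}\Big)^{1/(d-1)}dt .
\]

\begin{cor}\label{cor:rv}
Let $H$ be regularly varying with index $r\ge0$. If $r>d$, or if $r=d$ and $G(\infty)<\infty$, then \eqref{test} holds. Otherwise
\[
-\log\P(\cU_n)\sim
\begin{cases}
2d\,\xi^rH(n)&\text{if }0\le r\le1,\\
2^{1-r}\lambda_{d,r}\,\xi^rH(n)&\text{if }1<r<d,\\
2^{1-d}\kappa_d\,\xi^dn^d/G(n)^{d-1}&\text{if }r=d.
\end{cases}
\]
\end{cor}

The proof is in Section~\ref{sec:rvproof}. The corollary recovers the asymptotics of \cite{N19,CN23}. It also covers polynomial and heavier tails ($r=0$) and the whole critical case. For example, $H(t)\sim t^d(\log t)^{d-1}$ gives the speed $n^d/(\log\log n)^{d-1}$.

For irregular $H$ we do not remove the shift by $\e$ at every $\xi$, but it is harmless for most $\xi$. Replacing $f$ by $f(\lfloor y/2\rfloor)+f(\lceil y/2\rceil)$ doubles $f(0)$ and multiplies $\sum_eH(|\nabla_ef|)$ by $2^d$. Hence $\Phi(2a)\le3^d\Phi(a)$. As $\Phi$ is nondecreasing, for $0<2\e<\xi_0<\xi_1$ we get
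\[
\int_{\xi_0}^{\xi_1}\log\frac{\Phi((\xi+\e)n)}{\Phi((\xi-\e)n)}\,d\xi\le2\e\log\frac{\Phi(2\xi_1n)}{\Phi(\xi_0n/2)}\le C(d,\xi_0,\xi_1)\,\e .
\]
So whenever \eqref{test} fails, $-\log\P(\cU_n)/\Phi(\xi n)\to1$ in Lebesgue measure on $\xi\in[\xi_0,\xi_1]$.

\subsection{Notation and terminology}
\begin{itemize}
\item We write $\mu=\mu(x)$, $z=\lfloor nx\rfloor$ and $\D_m(y)=y+\D_m$. The constants $c,C>0$ may change from line to line and never depend on $n$.
\item We write $e\subset D$ if both ends of $e$ lie in $D$. The passage time using only such edges is $\T_D$. The average of $f$ over $D$ is $f_D$.
\item A function $f$ is \emph{admissible} on $D$ if $|\nabla_ef|\le\tau_e$ for all $e\subset D$. Then $|f(y)-f(y')|\le\T_D(y,y')$. The function $\T(0,\cdot)$ is admissible. Increments along an edge satisfy $|\nabla_e\min(f,g)|\le\max(|\nabla_ef|,|\nabla_eg|)$, and likewise for $\max(f,g)$.
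\item Put $|e-y|=1+\dist_\infty(y,e)$. For a lattice cube $D$, a function $f$ on $D$ and $y\in D$,
\begin{equation}\label{riesz}
|f(y)-f_D|\le C\sum_{e\subset D}\frac{|\nabla_ef|}{|e-y|^{d-1}} .
\end{equation}
To see this, join $y$ to each $y'\in D$ by a monotone path that follows the segment $[y,y']$. At most $C|D|\,|e-y|^{1-d}$ of these paths use $e$. Also $\sum_{y\in S}|e-y|^{1-d}\le C|S|^{1/d}$ for every finite set $S$. Summing \eqref{riesz} therefore gives
\begin{equation}\label{poincare}
\sum_{y\in D}|f(y)-f_D|\le C|D|^{1/d}\sum_{e\subset D}|\nabla_ef| .
\end{equation}
These constants depend only on $d$.
\item Since $\P(H(\tau_e)\ge t)\le e^{-t}$, we have
\begin{equation}\label{Hmoment}
\E e^{(1-\eta)H(\tau_e)}\le1/\eta\qquad(0<\eta<1).
\end{equation}
Let $\Psi(s)=\sup_{t\ge0}(st-H(t))$. Markov's inequality and \eqref{Hmoment} with $\eta=1/2$ give
\begin{equation}\label{PsiLambda}
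\Psi(s)\le\Lambda(s)\le\tfrac12\Psi(2s)+\log2 .
\end{equation}
\item We use the Harris inequality: increasing events of the weights are positively correlated.
\end{itemize}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:local}}
As \eqref{test} fails, the weights are unbounded and $H$ is finite. The function $\capa$ is nondecreasing and equals $1$ on $(-\infty,0]$. Hence $\Phi(a)\le\capa(a_1)+\capa(a_2)$ whenever $a_1+a_2\ge a$, and
\begin{equation}\label{PhiCap}
\capa(a/2)\le\Phi(a)\le\capa(a)+1 .
\end{equation}

\begin{lem}\label{lem:small}
We have $\capa(a)\to\infty$ and $\capa(a)=o(a^d)$ as $a\to\infty$.
\end{lem}
\begin{proof}
Looking along one coordinate ray gives $\capa(a)\ge\inf_m\{m^d+H(a/(m+1))\}$, which tends to infinity.

By \eqref{PsiLambda} and the failure of \eqref{test}, $\sum_{j\ge0}2^{-jd}\Psi(2^{j(d-1)})=\infty$. So for any $N\ge1$ there are $t_0,\dots,t_J\ge0$ with
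\[
\sum_{j\le J}2^{-jd}\big(2^{j(d-1)}t_j-H(t_j)\big)\ge N .
\]
Put $S=\sum_j2^{-j}t_j$. Then $S\ge N$ and $\sum_j2^{-jd}H(t_j)\le S$. Let $m=\lceil4a/S\rceil$. Take $f$ to be the function of $|y|_\infty$ that vanishes for $|y|_\infty\ge m$, drops by $t_j$ from radius $k-1$ to radius $k$ when $2^{-j-1}m<k\le2^{-j}m$, and has no other increments. For large $a$ we have $f(0)\ge mS/4\ge a$. Therefore
\[
\capa(a)\le m^d+C\sum_j(2^{-j}m)^dH(t_j)\le Cm^dS\le CN^{1-d}a^d ,
\]
with $C$ depending only on $d$. Since $N$ is arbitrary, the lemma follows.
\end{proof}

We begin with the lower bound on $\P(\cU_n)$. Choose $(m_1,f_1)$ and $(m_2,f_2)$ as in the definition of $\capa$, with $f_1(0)+f_2(0)\ge(\xi+\e)n$ and total cost at most $\Phi((\xi+\e)n)+1$. By Lemma~\ref{lem:small}, $m=\max(m_1,m_2)$ is $o(n)$. In particular $\D_{m+1}(0)$ and $\D_{m+1}(z)$ are disjoint for large $n$. Since $m_1^d+m_2^d\ge2$, the event that $f_1$ and $f_2(\cdot-z)$ are both admissible has probability at least $\exp(1-\Phi((\xi+\e)n))$. Let
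\[
\cG=\{\T(y,y')>(\mu-\e)n\text{ for all }y\in\D_{m+1}(0),\ y'\in\D_{m+1}(z)\}.
\]
The time constant of the weights $\tau_e\wedge M$ converges to $\mu$ as $M\to\infty$ \cite[Theorem 1.2]{GMPT}. Fix $M$ for which it exceeds $\mu-\e/2$ at $x$, and let $\T^M$ be the passage time for these weights. For $y,y'$ as above, $\T(y,y')\ge\T^M(0,z)-2dM(m+1)$. Hence $\P(\cG)\to1$.

Cut a path from $0$ to $z$ at its first vertex outside $\D_m(0)$ and its last vertex outside $\D_m(z)$. On the intersection of the two events, the outer pieces take time at least $f_1(0)+f_2(0)$, and the middle piece takes more than $(\mu-\e)n$. So $\cU_n$ occurs. Both events are increasing, and the Harris inequality gives $\P(\cU_n)\ge\exp(-\Phi((\xi+\e)n))$ for large $n$.

We turn to the upper bound, which rests on two lemmas. The first controls the bulk. It replaces the slab estimate of \cite{CZ03,N19}, and it is proved in Section~\ref{sec:keyproof}. It is important that its constant does not depend on $b$ or $\lambda$.

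\begin{lem}\label{lem:key}
For any weight distribution and any $\e>0$ there is $C$ with the following property. Let $b\in(0,\infty]$ and $\lambda\in(0,1]$ satisfy $\E e^{\lambda(\tau_e\wedge b)}\le2$. Let $L\ge1$ be an integer with $CL\le n$, and let $U\ge1$. Then with probability at least $1-Ce^{-U}$, every $f:\Z^d\to\R$ with $|\nabla_ef|\le\tau_e\wedge b$ for all $e$ satisfies
\[
f_{\D_L(z)}-f_{\D_L(0)}\le(\mu+\e)n+\frac C\lambda\big(L+UL^{1-d}\big).
\]
\end{lem}

This lemma shows that, on $\cU_n$, the passage time from an endpoint to a typical nearby vertex must be large. The definition of $\capa$, on the other hand, asks that all exits from a box be slow. The second lemma closes the remaining fast exits at a negligible cost.

\begin{lem}\label{lem:seal}
For any $\eta\in(0,1)$ there is $\delta=\delta(\eta,d)>0$ such that the following holds. If $b>0$ and $g:\D_L\to[0,b]$ satisfies $\sum_{e\subset\D_L}|\nabla_eg|\le\delta bL^{d-1}$, then
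\[
\capa\big(g(0)-g_{\D_L}-\eta b\big)\le L^d+(1+\eta)\sum_{e\subset\D_L}H(|\nabla_eg|).
\]
\end{lem}
\begin{proof}
Constants in this proof depend only on $d$. Let $\cE$ be the sum on the right. Let $\tilde g=(g-g_{\D_L}-\eta b)_+$ and $S=\{\tilde g>0\}$. We may assume $S\ne\emptyset$. By \eqref{poincare},
\begin{equation}\label{Ssmall}
|S|\le C\delta L^d/\eta .
\end{equation}
Call $e$ \emph{steep} if $|\nabla_eg|\ge8b/L$. Apply \eqref{riesz} to $g$, and split the edges that are not steep according to whether $|e-y|\le\delta^{1/d}L$. Their total contribution is at most
\[
C\,\frac bL\,\delta^{1/d}L+C(\delta^{1/d}L)^{1-d}\,\delta bL^{d-1}\le C\delta^{1/d}b .
\]
For small $\delta$, the steep edges therefore contribute at least $\eta b/2$ at each $y\in S$. Summing over $S$ gives
\[
\eta b|S|\le C|S|^{1/d}\sum_{e\text{ steep}}|\nabla_eg| .
\]
Among the increments of steep edges, let $t\in[8b/L,b]$ be one that minimizes $H(t)/t$. Then
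\begin{equation}\label{tchoice}
\eta b|S|\,H(t)/t\le C|S|^{1/d}\cE .
\end{equation}

For each integer $j\in[L/2,L]$ put
\[
\phi_j(y)=\min\{b,\ t(j-|y|_\infty)_+\},\qquad F_j=\min(\tilde g,\phi_j).
\]
Then $F_j(0)=\tilde g(0)$. Also $F_j$ vanishes on the boundary of $\D_L$, and we extend it by zero. We always have $|\nabla_eF_j|\le\max(|\nabla_eg|,t)$. Moreover $|\nabla_eF_j|\le|\nabla_eg|$ unless $e$ has an endpoint in
\[
S_j=\{y\in S:\ j-\lceil b/t\rceil\le|y|_\infty\le j\}.
\]
Indeed, for any other edge either $\phi_j$ is constant on $e$, or $\tilde g$ vanishes at both ends. Each $y$ lies in at most $3b/t$ of the sets $S_j$, so $|S_j|\le6b|S|/(tL)$ for some $j$. For this $j$, by \eqref{tchoice} and \eqref{Ssmall},
\[
\sum_eH(|\nabla_eF_j|)\le\cE+2d|S_j|H(t)\le\cE+\frac{C|S|^{1/d}}{\eta L}\,\cE\le(1+\eta)\cE ,
\]
provided $\delta$ is small enough.
\end{proof}

We may assume $\e<1$. Put
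\[
b=(\mu+\xi)n,\qquad U=\Phi((\xi-\e)n),\qquad\rho=U^{1/d}.
\]
By Lemma~\ref{lem:small}, $\rho\to\infty$ and $\rho=o(n)$. Although $\tau_e$ may have no moments, the definition of $U$ supplies an exponential moment on the scale we need. For $0<t\le b$, test $\capa(b)$ with $(b-t|y|_\infty)_+$. By \eqref{PhiCap} this gives $U\le C(b/t)^d(1+H(t))$. Therefore
\[
X_n:=\frac\rho n(\tau_e\wedge b)\le C\big(1+H(\tau_e)\big)^{1/d}.
\]
The right side has all exponential moments, by \eqref{Hmoment} and $d\ge2$. Since $X_n\to0$ almost surely, dominated convergence gives $\E e^{AX_n}\to1$ for every $A>0$. So we can choose $A_n\to\infty$ slowly enough that $\lambda=A_n\rho/n$ satisfies $\lambda\le1$ and $\E e^{\lambda(\tau_e\wedge b)}\le2$ for large $n$. Next choose integers $L=L_n\ge1$ with $L=o(\rho)$ and $(\rho/L)^{d-1}=o(A_n)$. Then
\begin{equation}\label{scales}
L^d=o(U),\qquad\frac{L+UL^{1-d}}\lambda=\frac n{A_n}\Big(\frac L\rho+\Big(\frac\rho L\Big)^{d-1}\Big)=o(n).
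\end{equation}

Let $\eta=\e/(4(1+\mu+\xi))$, and let $B$ be the set of edges contained in $\D_L(0)$ or in $\D_L(z)$. Let $\cG_1$ be the event of Lemma~\ref{lem:key}, applied with $\e/4$, and let
\[
\cG_2=\Big\{\sum_{e\in B}H(\tau_e)\le(1-\eta)U\Big\},\qquad
\cG_3=\Big\{\sum_{e\in B}(\tau_e\wedge b)\le2U/\lambda\Big\}.
\]
The exponential Markov inequality, \eqref{Hmoment} and $|B|=o(U)$ give, for large $n$,
\[
\P\big((\cG_1\cap\cG_2\cap\cG_3)^c\big)\le Ce^{-U}+\eta^{-|B|}e^{-(1-\eta)^2U}+2^{|B|}e^{-2U}\le e^{-(1-\e)U}.
\]
It remains to show that $\cU_n\cap\cG_1\cap\cG_2\cap\cG_3$ is empty for large $n$. On this event take $f=\T(0,\cdot)\wedge b$, so that $f(0)=0$ and $f(z)=b$. By $\cG_1$ and \eqref{scales}, the numbers $a_1=f_{\D_L(0)}$ and $a_2=b-f_{\D_L(z)}$ satisfy $a_1+a_2\ge(\xi-\e/2)n$. By $\cG_3$ and \eqref{scales}, Lemma~\ref{lem:seal} applies to $b-f$ and to $f(z+\cdot)$. Since $2\eta b\le\e n/2$, we obtain from $\cG_2$ that
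\[
U\le\capa(a_1-\eta b)+\capa(a_2-\eta b)\le2L^d+(1+\eta)(1-\eta)U .
\]
This contradicts $L^d=o(U)$, and Theorem~\ref{thm:local} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:bulk}}
Put $\zeta=\mu+\xi\in(0,\beta|x|_1)$. For a function $u$ on $\R^d$, write $u_n(y)=nu(y/n)$.

The event $\cA_m(p)$ occurs if and only if some admissible function on $Q_m$ equals $p\cdot y$ on $\partial Q_m$. For the direct implication, take $\min_{y'\in\partial Q_m}\{p\cdot y'+\T_{Q_m}(y',y)\}$. By truncation, we may assume that the function lies between its smallest and largest boundary values.

This allows us to glue cubes. Let $g$ be a function on a lattice cube $D$ with $|\nabla_eg|\le b<\beta$. Let $R_1,\dots,R_k\subset D$ be translates of $Q_m$ that meet only along their boundaries, and suppose that $g$ is affine with slope $p_i$ on $R_i$. Let $N$ be the number of edges of $D$ that lie in no $R_i$. Require the translate of $\cA_m(p_i)$ in each $R_i$, and require $\tau_e\ge b$ on these $N$ edges. By the Harris inequality,
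\begin{equation}\label{glue}
\P\big(\exists f\text{ admissible on }D:\ f=g\text{ on }\partial D,\ |f-g|\le dbm\big)\ge e^{-NH(b)}\prod_i\P(\cA_m(p_i)).
\end{equation}

Let $\cA_m(p,\e)$ be the event that some admissible $f$ on $Q_m$ satisfies $|f(y)-p\cdot y|\le\e m$ for all $y\in Q_m$. Put $\sigma_\e(p)=\liminf_m-m^{-d}\log\P(\cA_m(p,\e))$.

\begin{lem}\label{lem:sigma}
For $p\in\cO$ the limit $\sigma(p)$ exists and lies in $[0,dH(|p|_\infty)]$. Moreover:
\begin{enumerate}
\item Let $Q\subset\R^d$ be a cube with integer corners. Let $u$ be continuous on $Q$ and affine on each of finitely many polytopes that partition $Q$, with gradients in $\cO$. For any $\eta>0$ there is $C_\eta$ such that, for large $n$, with probability at least
\[
\exp\Big(-n^d\Big(\int_Q\sigma(\nabla u)+\eta\Big)\Big)
\]
some admissible $f$ on $nQ\cap\Z^d$ equals $u_n$ on the boundary and satisfies $|f-u_n|\le C_\eta$.
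\item $\sigma(p)\le\liminf_{\e\to0}\sigma_\e(p)$.
\item $\sigma$ is convex and continuous, and $\sigma(0)=0$. It is invariant under permutations and sign changes of the coordinates.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \eqref{glue} to $g(y)=p\cdot y$ on $Q_n$, with $\lfloor n/m\rfloor^d$ cubes. For fixed $m$ we have $N=O(n^{d-1})$, so
\[
\limsup_n-n^{-d}\log\P(\cA_n(p))\le-m^{-d}\log\P(\cA_m(p)).
\]
Hence the limit exists. Using no cubes gives $\sigma(p)\le dH(|p|_\infty)$.

(1) Fix a large $m$. Apply \eqref{glue} to $g=u_n$, using the cubes of the grid $m\Z^d$ that lie in one of the dilated polytopes. Again $N=O(n^{d-1})$.

(2) Choose $\alpha>0$ with $b=|p|_\infty+\alpha<\beta$, and put $\phi(y)=\alpha\dist_\infty(y,\partial Q_m)$. If $f$ is as in $\cA_m(p,\e)$, set
\[
F=\max\{p\cdot y-\phi,\ \min\{f,\ p\cdot y+\phi\}\}.
\]
Then $F=p\cdot y$ on $\partial Q_m$, and $F=f$ where $\phi\ge\e m$. Also $|\nabla_eF|\le\max(\tau_e,b)$. So $F$ is admissible if $\tau_e\ge b$ on the edges that meet $\{\phi<\e m\}$. There are at most $C(\e m/\alpha+1)m^{d-1}$ of these. The Harris inequality gives $\sigma(p)\le\sigma_\e(p)+C\e H(b)/\alpha$.

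(3) Let $p\pm p'\in\cO$ with $p'\ne0$. Apply (1) on $[0,1]^d$ to
\[
u(y)=p\cdot y+h\dist(p'\cdot y/h,\Z).
\]
This function is within $h$ of $p\cdot y$. Its gradient takes the two values $p\pm p'$, each on a set whose volume tends to $1/2$ as $h\to0$. Hence $\sigma_\e(p)\le\frac12(\sigma(p+p')+\sigma(p-p'))$ for every $\e>0$. By (2), $\sigma$ is midpoint convex. Being locally bounded, it is convex and continuous. The remaining claims are clear from the definition.
\end{proof}

It follows that $I_x$ is convex. It is finite on $(0,\beta|x|_1)$, as one sees by mollifying $-b(|x|_1-|y|_1)_+$ with $b<\beta$ large enough. So it is continuous on this interval.

We begin with the lower bound on $\P(\cU_n)$. Let $\zeta'\in(\zeta,\beta|x|_1)$, and let $u$ be a competitor for $I_x(\zeta')$. Take a cube $Q$ that contains $0$, $x$ and the support of $u$ in its interior, and interpolate $u$ on a fine regular triangulation of $Q$. The interpolants and their gradients converge uniformly. Apply Lemma~\ref{lem:sigma}(1) to one of them, and extend the resulting $f$ by zero. Then $f$ is admissible on $\Z^d$, and $\T(0,z)\ge f(z)-f(0)>\zeta n$ for large $n$. Optimizing over $u$ and letting $\zeta'\downarrow\zeta$ gives
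\begin{equation}\label{lowerbulk}
\limsup_{n\to\infty}-n^{-d}\log\P(\cU_n)\le I_x(\zeta)<\infty .
\end{equation}

We turn to the upper bound. Put $I^-=\liminf_n-n^{-d}\log\P(\cU_n)$, which is finite by \eqref{lowerbulk}. We must show that $I^->0$ and $I^-\ge I_x(\zeta)$. The plan is to extract a limiting profile of $\T(0,\cdot)$ on $\cU_n$, bound its energy by $I^-$, and turn it into a competitor.

\medskip\noindent\emph{Step 1: oscillations.}
By \eqref{test}, $\omega(\delta)=\int_0^\delta t^{d-1}\Lambda(t^{1-d})\,dt$ is finite and tends to $0$ with $\delta$. Let $D$ be a lattice cube with at most $\ell$ vertices per side. By \eqref{riesz}, the oscillation of any admissible function on $D$ is at most
\[
O(D)=C\max_{y\in D}\sum_{e\subset D}\tau_e|e-y|^{1-d}.
\]
Since $\Lambda(s)/s$ is nondecreasing, for any $N>0$ we have
\[
\sum_{e\subset D}\Lambda\big((N/|e-y|)^{d-1}\big)\le C\sum_{k=1}^\ell k^{d-1}\Lambda\big((N/k)^{d-1}\big)\le CN^d\omega(\ell/N).
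\]
The exponential Markov inequality now gives
\begin{equation}\label{osc}
\P(O(D)\ge a)\le\ell^d\exp\big(-cN^{d-1}a+CN^d\omega(\ell/N)\big).
\end{equation}
Take $N=Kn$ with $K$ large, and then $\delta$ small. We see that for any $\e,B>0$ there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{equi}
\P(O(D)\ge\e n)\le e^{-Bn^d}\qquad\text{whenever }\ell\le\delta n .
\end{equation}

Apply Lemma~\ref{lem:key} to $f=\T(0,\cdot)$ with $\e=\xi/4$, $b=\infty$, a fixed small $\lambda$, $L=\lfloor\delta'n\rfloor$ and $U=L^d$. For small $\delta'$, with probability at least $1-Ce^{-L^d}$,
\[
\T(0,z)\le(\mu+\xi/2)n+O(\D_L(0))+O(\D_L(z)).
\]
Together with \eqref{equi}, this proves $I^->0$.

\medskip\noindent\emph{Step 2: a limiting profile.}
Let $F_n(y)=\min\{\T(0,ny)/n,\zeta\}$ for $y\in\R^d$. Fix $k\ge1$, and apply \eqref{equi} to a bounded number of overlapping cubes. Outside an event of probability $e^{-(I^-+1)n^d}$, the function $F_n$ is then within $2^{-k}$ on $[-k,k]^d$ of a member of a finite family of continuous functions. This family does not depend on $n$: one can take piecewise affine functions on a fine mesh, with values at the nodes in a finite grid. By the pigeonhole principle we can choose members $u^1,u^2,\dots$ successively so that, for every $k$,
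\[
\liminf_n-n^{-d}\log\P\big(\cU_n,\ |F_n-u^i|\le2^{-i}\text{ on }[-i,i]^d\text{ for all }i\le k\big)=I^- .
\]
These events are nonempty for some $n$. Hence $u^k$ converges locally uniformly to a continuous $u:\R^d\to[0,\zeta]$ with $u(0)=0$ and $u(x)=\zeta$. For every compact $V\subset\R^d$ and every $\e>0$,
\begin{equation}\label{profile}
\liminf_n-n^{-d}\log\P\big(\exists f\text{ admissible on }\Z^d:\ |f-u_n|\le\e n\text{ on }nV\cap\Z^d\big)\le I^- .
\end{equation}
If $\beta<\infty$, then $u$ is $\beta$-Lipschitz for $|\cdot|_1$. Fix a small $\eta>0$ and replace $u$ by $(1-\eta)u$. This preserves \eqref{profile}, and now $\nabla u\in\cO$ wherever the gradient exists.

\medskip\noindent\emph{Step 3: regularity of the profile.}
Let $R_i$ be finitely many disjoint closed cubes parallel to the axes. Let $\ell_i$ be their sides and $o_i$ the oscillation of $u$ on $R_i$. Each $nR_i$ contains a translate $D_i$ of $Q_{m_i}$, where $m_i=\lfloor n\ell_i\rfloor-1$. For small $\e$ and large $n$, the event in \eqref{profile} implies $O(D_i)\ge no_i/2$ for all $i$. These events are independent. Apply \eqref{osc} with $N=K\ell_in$, keeping only the cubes for which it is useful. We obtain, for every $K\ge1$,
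\begin{equation}\label{AC}
\sum_i\ell_i^d\Big(\frac{o_i}{\ell_i}-C_K\Big)_+\le CK^{1-d}I^- ,
\end{equation}
where $C$ does not depend on $K$, and neither constant depends on the cubes.

Consider the set of $y$ at which $\limsup_{y'\to y}|u(y')-u(y)|/|y'-y|=\infty$. For any $B$, it is finely covered by cubes with $o_i/\ell_i\ge B$. By \eqref{AC} with $K=1$ and Vitali's covering theorem, its measure is at most $CI^-/(B-C_1)$ for large $B$. So it is null, and $u$ is differentiable almost everywhere by Stepanov's theorem.

Next let $u^{(h)}$ be the piecewise affine interpolant of $u$ on the standard triangulation of the grid $h\Z^d$. On each grid cube, $|\nabla u^{(h)}|_\infty$ is at most the oscillation of $u$ divided by $h$. The grid cubes form $2^d$ families of disjoint cubes, so \eqref{AC} gives
\[
\int\big(|\nabla u^{(h)}|_\infty-C_K\big)_+\le CK^{1-d}I^- .
\]
Thus the gradients are uniformly integrable on bounded sets. By the Dunford--Pettis theorem, $u\in W^{1,1}_{\rm loc}$. Its weak and pointwise gradients agree almost everywhere \cite[Section 6.1]{EG}.

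\medskip\noindent\emph{Step 4: the energy of the profile.}
We claim that
\begin{equation}\label{energy}
\int_{\R^d}\sigma(\nabla u)\le I^- .
\end{equation}
Fix $B>0$ and $\theta\in(0,1)$, and let $\psi=\min\{\sigma(\nabla u),B\}\mathbf 1_{[-B,B]^d}$. Let $y$ be a Lebesgue point of $\psi$ at which $\psi(y)>0$ and $u$ is differentiable. By Lemma~\ref{lem:sigma}(2), there is $\e_y>0$ with $\sigma_{\e_y}(\nabla u(y))>\theta\psi(y)$. Every small enough cube $R$ centred at $y$, of side $\ell$, then satisfies
\[
\sup_{y'\in R}|u(y')-u(y)-\nabla u(y)\cdot(y'-y)|\le\frac{\e_y\ell}3,\qquad
\ell^d\sigma_{\e_y}(\nabla u(y))\ge\theta\int_R\psi .
\]
By Vitali's theorem there are finitely many disjoint such cubes $R_i$ with $\sum_i\int_{R_i}\psi\ge\theta\int\psi$. Let $y_i$ be their centres, and write $p_i=\nabla u(y_i)$ and $\e_i=\e_{y_i}$. Take $\e=\min_i\e_i\ell_i/3$ in \eqref{profile}, and let $D_i,m_i$ be as in Step 3. For large $n$, the event in \eqref{profile} implies the translate of $\cA_{m_i}(p_i,\e_i)$ in each $D_i$. By independence,
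\[
I^-\ge\sum_i\ell_i^d\sigma_{\e_i}(p_i)\ge\theta^2\int\psi .
\]
Letting $\theta\to1$ and $B\to\infty$ proves \eqref{energy}.

\medskip\noindent\emph{Step 5: reduction to compact support.}
By Jensen's inequality, mollification preserves \eqref{energy}. So we may assume that $u$ is smooth, that $0\le u\le\zeta$, that $\nabla u$ stays in a compact subset of $\cO$, and that $u(x)-u(0)\ge(1-\eta)\zeta-\eta$.

Put $\varphi(s)=\sigma(s\be_1)$ for $0\le s<\beta$. This function is convex and nondecreasing. Convexity and symmetry give $\varphi(|p|_\infty)\le\sigma(p)$, and also $\sigma(p)\le\varphi(|p|_1)$ if $|p|_1<\beta$. Let $c_R$ be the mean of $u$ on the Euclidean ball $\{|y|\le2R\}$, and let
\[
S_R=\{y:\ R\le|y|\le2R,\ |u(y)-c_R|>\eta\}.
\]
The continuous version of \eqref{riesz} \cite[Lemma 7.16]{GT} gives, for $y\in S_R$,
\[
\eta\le C\int_{|y'|\le2R}|\nabla u(y')|_\infty\,|y-y'|^{1-d}\,dy' .
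\]
The region $|y'|\le R^{1/4}$ contributes $O(R^{d/4+1-d})=o(1)$. Let $g_R=|\nabla u|_\infty\mathbf 1_{\{|y|>R^{1/4}\}}$, and let $k_R$ be the probability density proportional to $|y|^{1-d}\mathbf 1_{\{|y|\le4R\}}$. Then $k_R*g_R\ge c_1/R$ on $S_R$ for large $R$, with some $c_1\in(0,d\zeta)$. By Jensen's inequality and \eqref{energy},
\begin{equation}\label{tailR}
|S_R|\,\varphi(c_1/R)\le\int\varphi(g_R)\le\int_{|y|>R^{1/4}}\sigma(\nabla u)\longrightarrow0 .
\end{equation}
We deduce that
\begin{equation}\label{liminfR}
\liminf_{R\to\infty}|S_R|\,\varphi(d\zeta/R)=0 .
\end{equation}
Suppose not. Since $|S_R|\le CR^d$, we would have $\varphi(s)\ge cs^d$ for small $s$. By \eqref{tailR}, we would also have $\varphi(\theta s)/\varphi(s)\to0$ as $s\to0$, where $\theta=c_1/(d\zeta)<1$. Iterating this shows that $\varphi$ vanishes at $0$ faster than any power, a contradiction.

Now let $\chi_R(y)=\zeta\min\{1,(2-|y|/R)_+\}$ and
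\[
w=\operatorname{sgn}(u-c_R)\,\min\{(|u-c_R|-\eta)_+,\ \chi_R\}.
\]
The function $w$ is Lipschitz with compact support. For large $R$ it satisfies $w(x)-w(0)\ge u(x)-u(0)-2\eta$. Almost everywhere, $\nabla w$ equals $0$ or $\nabla u$, except on $S_R$, where it may equal $\pm\nabla\chi_R$. Hence
\[
\int\sigma(\nabla w)\le I^-+|S_R|\,\varphi(d\zeta/R).
\]
Mollifying $w$ and using \eqref{liminfR}, we get $I_x((1-\eta)\zeta-4\eta)\le I^-$. Letting $\eta\to0$ gives $I_x(\zeta)\le I^-$. Together with \eqref{lowerbulk} and Step 1, this proves Theorem~\ref{thm:bulk}.\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:keyproof}
We compare averages of $f$ on boxes of radii $2^jL$. To avoid moment assumptions, at the $j$th scale we move each vertex to a nearby vertex of a large cluster of light edges. This is a local version of the regularization in \cite{CT16}. No constant in this section depends on $b,\lambda,L,U$ or $n$.

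Fix $M$ such that $\P(\tau_e\le M)$ exceeds the critical probability of bond percolation. Call $e$ \emph{open} if $\tau_e\le M$, and let $\mathcal C$ be the infinite open cluster. Enumerate $\Z^d$ in order of nondecreasing $|\cdot|_1$. Let $y^*=y+a$, where $a$ is the first element with $y+a\in\mathcal C$. We use the following facts, which are collected in \cite[Section 1]{CT16}.
\begin{itemize}
\item The probability that $|0^*|_1>\ell$ is at most $Ce^{-c\ell}$. So is the probability that the open cluster of $0$ is finite and reaches distance $\ell$.
\item For $\ell\ge C|y|_1$, the probability that the distance from $0$ to $y$ along open paths lies in $[\ell,\infty)$ is at most $Ce^{-c\ell}$ \cite{AP96}.
\item For $v\in\Z^d$, the quantity $\gamma(v)=\E\,\T(0^*,v^*)$ satisfies $\gamma(kv)/k\to\mu(v)$.
\end{itemize}
By the first two facts and a union bound, the open distance $\Delta_v$ between $0^*$ and $v^*$ has an exponential tail for each fixed $v$.

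For $j\ge0$, let $y^{(j)}=y+a$, where $a$ is the first element with $|a|_1\le j^2$ such that the open cluster of $y+a$ reaches $|\cdot|_1$-distance $j^2$ from $y+a$. If there is none, put $y^{(j)}=y$. Then $y^{(0)}=y$, the vertex $y^{(j)}$ depends only on the edges of $\D_{2j^2}(y)$, and $\P(y^{(j)}\ne y^*)\le Ce^{-cj^2}$.

Fix $v\in\Z^d$ and let $w_j=2(j+1)^2+|v|_\infty$. Let $\bar\T$ denote passage times for the weights $\tau_e\wedge b$, and define
\[
Z_j^v(y)=\max_{i,i'\in\{j,j+1\}}\bar\T_{\D_{w_j}(y)}\big(y^{(i)},(y+v)^{(i')}\big).
\]
This field is stationary, and $Z_j^v(y)$ depends only on the edges of $\D_{w_j}(y)$.

\begin{lem}\label{lem:conc}
There are numbers $\gamma_j(v)\to\gamma(v)$ and constants $c,C>0$, depending only on $v$, $d$ and the distribution, such that the following holds. Let $0\le\theta_y\le\theta$ be finitely supported with $\sum_y\theta_y=\Theta$. For $t>0$, with probability at least $1-e^{-t}$,
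\[
\sum_y\theta_yZ_j^v(y)\le\Theta\gamma_j(v)+\frac C\lambda\Big(\Theta e^{-cj^2}+(j+1)^{4d}\theta t\Big).
\]
\end{lem}
\begin{proof}
Write $Z=Z_j^v(0)$. Let $N_j$ be the number of edges of $\D_{w_j}$, and put $s=\lambda/(2N_j)$. Let $\cG_j$ be the event that $0^{(j)}=0^{(j+1)}=0^*$, that $v^{(j)}=v^{(j+1)}=v^*$, and that $\Delta_v\le j^2$. Then $\P(\cG_j^c)\le Ce^{-cj^2}$. On $\cG_j$,
\[
Z\le\T_{\D_{w_j}}(0^*,v^*)\le M\Delta_v\le Mj^2 .
\]
Put
\[
\gamma_j(v)=e^{Mj^2/N_j}\,\E\big[\T_{\D_{w_j}}(0^*,v^*);\,\cG_j\big].
\]
Since $N_j\ge j^{2d}$, dominated convergence gives $\gamma_j(v)\to\gamma(v)$.

We always have $Z\le\sum_{e\subset\D_{w_j}}(\tau_e\wedge b)$, so Jensen's inequality gives $\E e^{2sZ}\le\E e^{\lambda(\tau_e\wedge b)}\le2$. Use $e^a\le1+ae^a$ on $\cG_j$, and the Cauchy--Schwarz inequality on its complement. This yields $\E e^{sZ}\le1+s\gamma_j(v)+Ce^{-cj^2}$. After decreasing $c$ to absorb a factor $N_j$,
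\begin{equation}\label{mgf}
s^{-1}\log\E e^{sZ}\le\gamma_j(v)+C\lambda^{-1}e^{-cj^2}.
\end{equation}
Split $\Z^d$ into the $R=(2w_j+1)^d$ cosets of $(2w_j+1)\Z^d$. Within one coset the variables $Z_j^v(y)$ are independent. By H\"older's inequality, followed by Jensen's inequality for the powers $\theta_y/\theta\le1$,
\[
\log\E\exp\Big(\frac s{R\theta}\sum_y\theta_yZ_j^v(y)\Big)\le\frac\Theta{R\theta}\log\E e^{sZ}.
\]
The lemma follows from Markov's inequality, \eqref{mgf} and $R/s\le C(j+1)^{4d}/\lambda$.
\end{proof}

Let $f$ be as in Lemma~\ref{lem:key}, and put $f^j(y)=f(y^{(j)})$. Then
\[
|f^j(y+v)-f^j(y)|\le Z_j^v(y),\qquad|f^{j+1}(y)-f^j(y)|\le Z_j^0(y).
\]
Let $L_j=2^jL$, and let $A_j(y)$ be the average of $f^j$ over $\D_{L_j}(y)$. Thus $A_0(y)=f_{\D_L(y)}$.

\medskip\noindent\emph{Changing the scale.}
If $|y-y'|_\infty\le L_j$, then $\D_{L_j}(y')\subset\D_{L_{j+1}}(y)$, and \eqref{poincare} gives
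\[
|A_{j+1}(y)-A_j(y')|\le CL_j^{1-d}\sum_{v\in\{0,\be_1,\dots,\be_d\}}\ \sum_{a\in\D_{L_{j+1}}(y)}Z_j^v(a).
\]
Apply Lemma~\ref{lem:conc} with $\theta=CL_j^{1-d}$, $\Theta\le CL_j$ and $t=(j+1)U$. Outside an event of probability $(d+1)e^{-(j+1)U}$, for all $f$,
\begin{equation}\label{step}
|A_{j+1}(y)-A_j(y')|\le C_0L_j+\frac C\lambda\Big(2^je^{-cj^2}L+\frac{(j+1)^{4d+1}}{2^{j(d-1)}}\,UL^{1-d}\Big).
\end{equation}
Here $C_0$ depends only on $d$ and the distribution. Since $d\ge2$, the coefficients in the bracket are summable in $j$.

\medskip\noindent\emph{Moving at the top scale.}
Let $\eta>0$. Approximate $x$ by a rational vector and use the third fact above. This gives $K\in\N$ and $v\in\Z^d\setminus\{0\}$ with
\[
|v/K-x|_\infty\le\eta/4,\qquad\gamma(v)<K(\mu+\eta).
\]
Let $k=\lfloor n/K\rfloor$, and choose $J$ with $\eta n/2<L_J\le\eta n$. If $n/L$ is large enough, then $J$ is so large that $\gamma_J(v)\le K(\mu+\eta)$, and also $|kv-z|_\infty\le L_J$. Telescoping along $v$ gives
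\[
A_J(kv)-A_J(0)\le\frac1{|\D_{L_J}|}\sum_{i=0}^{k-1}\ \sum_{y\in\D_{L_J}}Z_J^v(y+iv).
\]
The coefficients have total mass $k\le2^{J+1}L/\eta$, and the coefficient of each site is at most $L_J^{1-d}$. By Lemma~\ref{lem:conc} with $t=U$, outside an event of probability $e^{-U}$, for all $f$,
\begin{equation}\label{top}
A_J(kv)-A_J(0)\le(\mu+\eta)n+\frac C\lambda(L+UL^{1-d}).
\end{equation}

Finally, use \eqref{step} with $y=y'=0$ for $j<J$, with $y=y'=z$ for $j\le J$, and with $(y,y')=(z,kv)$ for $j=J$. Add these inequalities to \eqref{top}. Outside an event of probability $Ce^{-U}$,
\[
A_0(z)-A_0(0)\le\big(\mu+(1+4C_0)\eta\big)n+\frac C\lambda(L+UL^{1-d}).
\]
Taking $\eta=\e/(1+4C_0)$ proves Lemma~\ref{lem:key}.\qed

\subsection{Proof of Corollary~\ref{cor:rv}}\label{sec:rvproof}
We use standard properties of regular variation from \cite[Sections 1.5 and 1.8]{BGT}: uniform convergence, Potter's bounds, smooth asymptotic inverses and Karamata's theorem.

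If $r>d$, then $H(t)\ge t^{r'}-C$ for some $r'>d$. Hence $\Psi(s)\le C(1+s^{r'/(r'-1)})$, and \eqref{test} follows from \eqref{PsiLambda}. If $r<d$, then $\Lambda(s^{d-1})\ge s^d-H(s)$, so \eqref{test} fails. We shall show that for $r=d$ it fails exactly when $G(\infty)=\infty$, and that
\begin{equation}\label{capasym}
\capa(a)\sim
\begin{cases}
\lambda_{d,r}H(a)&\text{if }r<d,\\
\kappa_da^d/G(a)^{d-1}&\text{if }r=d\text{ and }G(\infty)=\infty .
\end{cases}
\end{equation}
This is enough. The function $G$ is slowly varying, so $\capa$ is monotone and regularly varying with index $r$. Therefore $\Phi(a)\sim\min(1,2^{1-r})\capa(a)$; for $r=0$ this follows from \eqref{PhiCap}. Now let $\e\to0$ in Theorem~\ref{thm:local}. For $r\le1$ we have $\lambda_{d,r}=2d$, since each of the $2d$ coordinate rays contributes at least $1$, and $f=\mathbf 1_{\{0\}}$ gives equality.

\medskip\noindent\emph{The case $r<d$.}
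Testing with $af$ for a fixed finitely supported $f$ gives $\limsup\capa(a)/H(a)\le\lambda_{d,r}$. Conversely, let $(m,af)$ be within $1$ of optimal for $\capa(a)$. By truncation we may assume $0\le f\le f(0)=1$. Note that $m^d=O(H(a))$.

Fix $s\in(\max(r,1),d)$. By Potter's bounds, there is $t_1$ such that $H(at)\ge\frac12t^sH(a)$ for $t_1/a\le t\le1$. Hence
\[
\sum_e|\nabla_ef|^s\le C+Cm^d(t_1/a)^s\le C .
\]
By the discrete Sobolev inequality, $f$ is bounded in $\ell^{ds/(d-s)}$, uniformly in $a$. The same inequality shows that $\lambda_{d,r}>0$ for $1<r<d$. Any sequence $a\to\infty$ has a subsequence along which $f$ converges pointwise to some $f_\infty$. This limit equals $1$ at the origin and tends to $0$ at infinity. By Fatou's lemma, along the subsequence and for any $\eta\in(0,1)$,
\[
\liminf\frac{\capa(a)}{H(a)}\ge\sum_e|\nabla_ef_\infty|^r\ge\sum_e|\nabla_e(f_\infty-\eta)_+|^r\ge(1-\eta)^r\lambda_{d,r}.
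\]
This proves \eqref{capasym} for $r<d$.

\medskip\noindent\emph{The case $r=d$.}
The test function and flow below are adapted from the case $H(t)=t^d$, treated in \cite{CNS}. Choose an increasing homeomorphism $g$ of $[0,\infty)$, regularly varying with index $1$, such that $H(g(s))\sim W(s):=s^{d-1}g(s)$. As $s\to\infty$, uniformly for bounded $\theta\ge0$,
\begin{equation}\label{HPsi}
H(\theta g(s))=(\theta^d+o(1))W(s),\qquad
\Psi(d\theta^{d-1}s^{d-1})=((d-1)\theta^d+o(1))W(s).
\end{equation}
For the second formula, substitute $t=t'g(s)$ in the definition of $\Psi$; Potter's bounds exclude large $t'$.

By \eqref{PsiLambda} and \eqref{HPsi}, condition \eqref{test} fails exactly when $\Gamma(b)=\int_1^bg(s)s^{-2}\,ds$ is unbounded. Karamata's theorem gives $g(b)/b=o(\Gamma(b))$. At $t=g(s)$ the integrand of $G$ is asymptotic to $1/s$, and
\[
\int_1^b\frac{dg(s)}s=\Gamma(b)+\frac{g(b)}b-g(1).
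\]
So $\Gamma$ is unbounded exactly when $G$ is, and in that case $G(g(b))\sim\Gamma(b)$. We assume this from now on.

Define $b=b(a)$ by $a=b\Gamma(b)$. Then $b=o(a)$ and $g(b)=o(a)$. By Potter's bounds,
\[
G(a)-G(g(b))\le\frac Cb\int_{g(b)}^a\Big(\frac{g(b)}t\Big)^{1/2}dt\le C\Big(\Gamma(b)\,\frac{g(b)}b\Big)^{1/2}=o(\Gamma(b)).
\]
Thus $G(a)\sim\Gamma(b)$, and it remains to prove that $\capa(a)\sim\kappa_db^{d-1}a$.

Fix a large $K$. Let $o_K(1)$ denote an error that vanishes when $a\to\infty$ and then $K\to\infty$. Call the edge $\langle y,y+\be_i\rangle$ \emph{near} if $|y|_q<K$, \emph{far} if $|y|_q>b/K$, and \emph{intermediate} otherwise. Put $\vartheta_i(y)=(|y_i|/|y|_q)^{1/(d-1)}$, so that $\sum_i\vartheta_i(y)^d=1$. Comparison with an integral gives
\begin{equation}\label{mainsum}
\sum_{K\le|y|_q\le b/K}W(b/|y|_q)=(\kappa_d+o_K(1))\,b^{d-1}\int_K^{b/K}g(b/\rho)\,d\rho=(\kappa_d+o_K(1))\,b^{d-1}a .
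\end{equation}

For the upper bound, take
\[
f(y)=\int_{\max(1,|y|_q)}^bg(b/\rho)\,d\rho\quad\text{if }|y|_q\le b,
\]
and $f(y)=0$ otherwise. Then $f(0)=b\Gamma(b)=a$. On an intermediate edge, $|\nabla_ef|=(\vartheta_i(y)+o_K(1))g(b/|y|_q)$. By \eqref{HPsi} and \eqref{mainsum}, these edges cost $(\kappa_d+o_K(1))b^{d-1}a$. For fixed $K$, the near edges cost $O(W(b))$, while the far edges and the term $m^d$ cost $O(b^d)$. Both are $o(b^{d-1}a)$.

For the lower bound, consider the vector field $y/|y|_q^d$. It is divergence free away from the origin, and its total outward flux is $\kappa_d$. Let $j_e$ be the absolute value of its flux through the unit face dual to $e$. Let $(m,f)$ be within $1$ of optimal for $\capa(a)$. Then $m=o(a)$ by Lemma~\ref{lem:small}, and summation by parts gives $\kappa_da\le\sum_ej_e|\nabla_ef|$. By the definition of $\Psi$,
\begin{equation}\label{young}
\sum_eH(|\nabla_ef|)\ge d\kappa_db^{d-1}a-\sum_{e\subset\D_{m+1}}\Psi(db^{d-1}j_e).
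\end{equation}
On an intermediate edge, $j_e=(\vartheta_i(y)^{d-1}+o_K(1))|y|_q^{1-d}$. By \eqref{HPsi} and \eqref{mainsum}, these edges contribute at most $((d-1)\kappa_d+o_K(1))b^{d-1}a$ to the last sum. The near edges contribute $O(W(b))$. On far edges the argument of $\Psi$ is bounded in terms of $K$, and there $\Psi(s)\le C_Ks$ by convexity. So the far edges contribute at most
\[
C_Kb^{d-1}\sum_{e\subset\D_{m+1}}j_e\le C_Kb^{d-1}m=o(b^{d-1}a).
\]
Hence \eqref{young} gives $\capa(a)\ge(\kappa_d+o_K(1))b^{d-1}a$. This proves \eqref{capasym}, and with it Corollary~\ref{cor:rv}.\qed

\end{document}
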